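\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1 \vert #2 \rangle}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{topic}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Kodaira dimension of the monstrous ball quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incidence graph of $\PP^2(\FF_3)$ determines a Lorentzian lattice over the Eisenstein
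integers, and with it the $13$ dimensional ball quotient $X$ of Allcock's monstrous proposal.
Since $X$ contains the moduli spaces of twelve points on a line and of cubic threefolds, it has been
asked whether $X$ has a similar interpretation. We show that $X$ is of general type.
So $X$ is not the moduli space of any class of objects with a unirational parameter space.
\par
More generally, we find the Kodaira dimension of every sub-ball quotient of $X$ of dimension at least $11$.
All are of general type, except the loci where two mirrors meet. Two orthogonal mirrors give a variety of
Kodaira dimension zero. Two non-orthogonal mirrors give a uniruled variety.
\end{abstract}
\maketitle

\section{Introduction}

\begin{topic}{\bf The results:}
\label{intro}
Let $p = \sqrt{-3}$ and $\cO = \ZZ[\frac{1+p}{2}]$. In \cite{Ba2}, Basak builds Lorentzian lattices $L_q$
from the planes $\PP^2(\FF_q)$. Let $L$ be his motivating example $L_3$, with the sign of the
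form changed, so that it has signature $(13,1)$. The group $\Gamma = \op{Aut}(L)$ is a complex
reflection group acting on the ball $\BB^{13}$. Let $X = \BB^{13}/\Gamma$.
In his monstrous proposal \cite{A2}, Allcock predicted a branched cover of $X$ whose deck group is the bimonster.
As a possible explanation, he suggested that $X$ is a moduli space of objects in algebraic geometry that
carry a marking permuted by the bimonster (see also \cite{Lo1}, \cite{Lo2}).
His models were the classical moduli spaces inside $X$, which are unirational.
We show that this pattern stops before it reaches $X$, and we find where it stops.
\par
Let $S$ be a primitive positive definite sublattice of $L$, possibly zero. Its orthogonal complement defines a ball
$\BB_S \subseteq \BB^{13}$ of dimension $13 - \op{rank}(S)$. The {\it sub-ball quotient} $X_S$ is the quotient of $\BB_S$
by the stabilizer of $S$. It is the normalization of the image of $\BB_S$ in $X$. There are infinitely many
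of these in dimension $12$ and in dimension $11$. We prove the following.
\par\smallskip
{\it Suppose $X_S$ has dimension at least $11$.
\begin{enumerate}
\item[(a)] If $S$ is spanned by two non-proportional, non-orthogonal roots, then $X_S$ is uniruled (see \ref{th-uniruled}).
\item[(b)] If $S$ is spanned by two orthogonal roots, then $X_S$ has Kodaira dimension $0$ (see \ref{th-zero}).
\item[(c)] In every other case $X_S$ is of general type. In particular, $X$ is of general type (see \ref{th-general}).
\end{enumerate}}
\par\smallskip
So there is no dominant rational map from a unirational variety to $X$ or to a finite cover of $X$.
This rules out every description of $X$ as a moduli space of hypersurfaces, complete intersections or point configurations
in a projective space, or of orbits in a representation or a Grassmannian.
Among sub-ball quotients of larger dimension than the moduli space of cubic threefolds, such a description is possible only in case (a).
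\end{topic}

\begin{topic}{\bf Examples:}
We name lattices after their real forms (see \ref{def-lattice}).
\begin{enumerate}
\item The root lattices $E_8 \supset E_6 \supset D_4 \supset A_2 \supset 0$ give sub-ball quotients of dimensions
$9, 10, 11, 12, 13$. The first two are birational to the moduli spaces of twelve points on $\PP^1$ and of cubic threefolds
(see \cite{A1}, \cite{ACT}, \cite{LS}, \cite{Lo2}). The third is uniruled. The fourth normalizes the discriminant of $X$
and the fifth is $X$. These two are of general type.
\item Let $v$ be any primitive vector of positive norm in $L$. Then the image of $v^{\bot}$ in $X$ is a divisor of general type.
\item In the dictionary of the monstrous proposal, $A_2$, $2A_2$ and $D_4$ correspond to one generator of the bimonster,
to two commuting generators and to two braiding generators. Their centralizers involve the monster, the baby monster and
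Fischer's group $Fi_{24}'$. So these three groups go with general type, Kodaira dimension zero and Kodaira dimension $-\infty$ respectively.
Our proofs do not use the monstrous proposal.
\end{enumerate}
\end{topic}

\begin{topic}{\bf Remarks on the proof and on earlier work:}
\begin{itemize}
\item A theorem of Maeda and Odaka \cite{MO}, applied to the form $\Psi$ of \ref{t-Psi}, shows that the Baily--Borel
compactification of $X$ is log canonical with ample canonical class. This does not determine the Kodaira dimension, because
pluricanonical forms may acquire poles on a resolution. Horinaga, Maeda and Yamauchi \cite{HMY} prove that even dimensional
ball quotients are of general type when the dimension exceeds $207$, or when it exceeds $12$ and the field has large discriminant.
Those ranges do not contain our cases.
\item The general plan, which is to count modular forms and to control quotient singularities by sums of eigenvalue angles,
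is Tai's \cite{Ta}. Restricting Borcherds' form $\Phi_{12}$ after removing its zeros is an idea from \cite{Bo} and \cite{BKPS}.
It was applied to Kodaira dimensions in \cite{Ko} and \cite{GHS}.
Horoballs were used to measure positivity on compactified ball quotients in \cite{BT}.
\item Over the Eisenstein integers, the Reid--Tai inequality fails for many elements of $\Gamma$ besides the reflections.
The main step is theorem \ref{th-extend}. It says that the vanishing of $\Psi$ makes up for every such failure, for all the
relevant $S$ at once. Its proof uses bounds for sphere packings. It needs no list of elliptic elements or of cusps.
\item We do not exclude a moduli interpretation whose parameter space is not unirational.
Indeed, like other unitary Shimura varieties, $X$ parametrizes abelian varieties with extra structure.
We also do not decide whether the variety in (a) is unirational.
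\end{itemize}
\end{topic}

\begin{topic}{\bf Plan:}
Section \ref{s-lattices} collects estimates for lattices and their isometries. Section \ref{s-forms} introduces the modular forms
and the coordinates at the cusps. In section \ref{s-extend} we extend pluricanonical forms to a resolution, and in section \ref{s-count}
we count them. The two exceptional cases are treated in section \ref{s-exceptions}.
\end{topic}

\section{Eisenstein lattices and their isometries of finite order}
\label{s-lattices}

\begin{definition}[Eisenstein lattices]
\label{def-lattice}
Let $\zeta = e^{\pi i/3}$ and $\omega = \zeta^2$. By a {\it unit} we mean a power of $\zeta$.
An {\it Eisenstein lattice} is a free $\cO$-module $M$ of finite rank with a
non-degenerate $p\cO$-valued Hermitian form, linear in the second variable. Put $Q(v) = \ip{v}{v}/3 \in \ZZ$.
The {\it real form} of $M$ is the even $\ZZ$-lattice with bilinear form $\frac{2}{3}\op{Re}\ip{u}{v}$.
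Let $d(M)$ be the order of its discriminant group. Ranks are always taken over $\cO$.
\par
A {\it root} is a vector $r$ with $Q(r) = 1$. The {\it root line} $\cO r$ contains six roots. The {\it triflection} in $r$
multiplies $r$ by $\omega$ and fixes the {\it mirror} $r^{\bot}$. It preserves $M$.
The lattices with real forms $A_2, D_4, E_6$ have $1, 4, 12$ root lines and $d = 3, 4, 3$.
\par
The lattice $L$ is spanned by $26$ roots, indexed by the points and lines of $\PP^2(\FF_3)$. A point and a line through it have
inner product $p$, and all other pairs are orthogonal. The real form of $L$ is the even unimodular lattice $I\!I_{26,2}$
(see \cite{Ba2}). The group $\Gamma$ is generated by triflections \cite{Ba1}. So $\det(g)^3 = 1$ for all $g \in \Gamma$.
\end{definition}

\begin{lemma}
\label{l-roots}
Let $M$ be a positive definite Eisenstein lattice.
\par
(a) Two root lines of $M$ span $2A_2$ if they are orthogonal, and $D_4$ otherwise. No two root lines of $D_4$ are orthogonal.
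\par
(b) A copy of $2A_2$ and a root that is neither in it nor orthogonal to it span $D_4 + A_2$ or $E_6$.
\par
(c) The sublattices in (a) and (b) are primitive.
\end{lemma}
\begin{proof}
If $r, r'$ are non-proportional roots, then $\abs{\ip{r}{r'}/p}^2 < 3$. So $\ip{r}{r'}/p$ is zero or a unit.
After scaling the roots by units, the Gram matrices are determined by which pairs are orthogonal, and they give the lattices listed.
The index of an overlattice is a norm from $\cO$ whose square divides $d = 9, 4, 12$ or $3$.
So the only possible proper overlattice has index $3$ over $2A_2$. Its real form would be even, unimodular and definite of
dimension $4$, which is impossible.
\end{proof}

\begin{lemma}
\label{l-packing}
Let $M$ be a positive definite Eisenstein lattice of rank $r$. Define $D_r$ by
\begin{equation*}
\begin{array}{c|ccccccc}
r & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
D_r & 12 & 64 & 192 & 256 & 184 & 149 & 91
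\end{array}
\end{equation*}
\par
(a) If $1 \leq r \leq 7$ and $M$ has no roots, then $d(M) \geq D_r$.
\par
(b) If $1 \leq r \leq 5$ and $M$ does not contain $D_4$, then $9\, d(M) \geq D_r$.
\end{lemma}
\begin{proof}
(a) The real form has dimension $2r$ and minimal norm at least $4$. For $r \leq 4$, the Hermite constants satisfy
$\gamma_{2r}^{2r} = 4/3,\, 4,\, 64/3,\, 256$ (see \cite{CS}, ch.~1), and $d(M) \geq (4/\gamma_{2r})^{2r}$.
For larger $r$ we use Blichfeldt's theorem \cite{Bl} that a sphere packing in $\RR^{2r}$ has density at most $(r+1)2^{-r}$.
It gives $d(M) \geq \bigl( (2\pi)^r/(r+1)! \bigr)^2$.
\par
(b) The root lines $\cO r_1, \dotsb, \cO r_k$ of $M$ are mutually orthogonal, so $k \leq 5$.
Suppose $\sum \epsilon_i r_i = p v$, where $\epsilon_i \in \lbrace 0, \pm 1 \rbrace$ and $0 \neq v \in M$.
Then $\ip{v}{v}$ is the number of non-zero $\epsilon_i$. Being a multiple of $3$, it equals $3$. So $v$ is a root on none of our
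lines, which is absurd. Thus the $r_i$ are linearly independent in the $\FF_3$-vector space $M/pM$.
Choose a linear functional on this space that is non-zero on every $r_i$.
Its kernel in $M$ has index $3$ and has no roots. Now apply (a).
\end{proof}

\begin{definition}
Let $h$ be a linear map of finite order with eigenvalues $e^{2\pi i a_j}$, where $0 \leq a_j < 1$. Put
\begin{equation*}
\op{age}(h) = \sum_j a_j \text{\;\; and \;\;} \delta(h) = \prod_{a_j \neq 0} \abs{1 - e^{2\pi i a_j}}^2.
\end{equation*}
If $h$ is an isometry of a lattice, its {\it moved lattice} is the orthogonal complement of the sublattice of fixed vectors.
\end{definition}

\begin{lemma}
\label{l-moved}
Let $N$ be an Eisenstein lattice with $d(N) = 1$. Let $h$ be an isometry of $N$ of finite order with moved lattice $M$.
Then $d(M) \leq \delta(h)$.
\end{lemma}
\begin{proof}
Since the real form of $N$ is unimodular, orthogonal projection maps $N$ onto the $\ZZ$-dual $M^*$ of $M$.
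So $(1-h)M^* = (1-h)N \subseteq M$. The index of $(1-h)M^*$ in $M^*$ is $\delta(h)$.
\end{proof}

\begin{lemma}
\label{l-age}
Let $h$ be an automorphism of finite order of a vector space $V$ over $\QQ(p)$.
\par
(a) If $\dim V \geq 12$ and $h$ has an eigenvalue $\mu$ that is not a unit, then $\op{age}(\mu^{-1}h) \geq 1$.
\par
(b) If $\op{age}(h) < 1$, then the eigenvalues of $h$ other than $1$ fall into blocks from the table below.
The last block is a pair.
\begin{equation*}
\begin{array}{c|cccccc}
\text{block} & \zeta & \omega & -1 & \bar{\omega} & \bar{\zeta} & \pm\sqrt{\zeta} \\ \hline
\op{age} & 1/6 & 1/3 & 1/2 & 2/3 & 5/6 & 2/3 \\
\delta & 1 & 3 & 4 & 3 & 1 & 1
\end{array}
\end{equation*}
So the number $j$ of these eigenvalues is at most $5$. For $j = 0, 1, 2, 3, 4, 5$, the number $\delta(h)$ is at most
$1, 4, 12, 9, 3, 1$ respectively.
\end{lemma}
\begin{proof}
The list of eigenvalues is a union of Galois orbits over $\QQ(p)$. Consider the orbit of a root of unity $\xi$ of order $r$,
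and its contribution to $\op{age}(\mu^{-1}h)$, where $\mu$ is any root of unity.
If $9 \mid r$ or $8 \mid r$, the orbit contains the vertices of an equilateral triangle or of a square, so it contributes at least $1$.
If a prime $l \geq 5$ divides $r$, the orbit contains $l - 1$ vertices of a regular $l$-gon.
So it contributes at least $(l-1)(l-2)/2l > 1$.
Otherwise $r \mid 12$. Then either $\xi$ is a unit, or the orbit is $\lbrace \pm \xi \rbrace$ and contributes at least $1/2$.
\par
Suppose (a) fails. Then $\mu^{12} = 1$, the pair $\pm\mu$ contributes $1/2$, and all the other eigenvalues are units.
There are at least ten of those, and each contributes at least $1/12$. This is a contradiction.
For (b), take $\mu = 1$ and note that the pairs $\pm i$ and $\pm\sqrt{\bar{\zeta}}$ have ages $1$ and $4/3$.
\end{proof}

\section{Modular forms on the sub-balls}
\label{s-forms}

\begin{definition}
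\label{def-forms}
Let $S$ be a primitive positive definite sublattice of $L$ of rank at most $3$. Let $n = 13 - \op{rank}(S)$.
Let $\BB_S$ be the set of negative lines in $S^{\bot} \otimes_{\cO} \CC$, let $\Gamma_S$ be the stabilizer of $S$ in $\Gamma$,
and let $X_S = \BB_S/\Gamma_S$. Note that $d(S^{\bot}) = d(S)$.
\par
A {\it form of weight $k$} is a holomorphic function on the cone of negative vectors that is homogeneous of degree $-k$.
Such forms are the sections of the $k$-th power of a line bundle $\lambda$, whose Chern form is
$\varpi = -\frac{i}{2\pi} \partial\bar{\partial} \log(-\ip{x}{x})$. Volumes are measured with $\varpi^n$.
Adding finitely many points to $X_S$ gives a normal projective variety $X_S^*$, on which $\lambda$ is an ample $\QQ$-line bundle \cite{BB}.
One has $\lambda^n = \op{vol}(X_S)$, by \cite{Mu}. So, as $k$ grows through sufficiently divisible values, the space of
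$\Gamma_S$-invariant forms of weight $k$ has dimension
\begin{equation}
\label{eq-dim}
(1 + o(1)) \op{vol}(X_S)\, k^n/n!.
\end{equation}
Let $\Omega$ be the contraction of the linear volume form on $S^{\bot} \otimes \CC$ with the Euler vector field.
The holomorphic $m$-canonical forms on $\BB_S$ are the expressions $F\, \Omega^m$, where $F$ has weight $(n+1)m$.
\end{definition}

\begin{topic}{\bf The forms $\Psi$ and $\psi_S$:}
\label{t-Psi}
Borcherds \cite{Bo} constructed a form $\Phi_{12}$ of weight $12$ for $I\!I_{26,2}$, whose divisor is the sum of the hyperplanes
orthogonal to the pairs $\pm r$ of norm $2$ vectors. The ball $\BB^{13}$ is a linear section of the domain of $\Phi_{12}$,
and each mirror in it comes from three such pairs. So, as in \cite{A1}, the restriction of $\Phi_{12}$ is the cube of a form
$\Psi$ of weight $4$, with simple zeros along the mirrors and no other zeros. It transforms by a character of $\Gamma$.
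Since the zeros are simple, this character agrees with the determinant on triflections. So
\begin{equation*}
\Psi(gx) = \det(g) \Psi(x) \text{\; for all \;} g \in \Gamma.
\end{equation*}
Let $\cO r_1, \dotsb, \cO r_k$ be the root lines of $S$. Let $\psi_S$ be the restriction of $\Psi(x)/\prod_i \ip{r_i}{x}$ to $\BB_S$.
It has weight $4 + k$. Its divisor is the sum of the intersections with $\BB_S$ of the mirrors that do not contain $\BB_S$.
An element $g \in \Gamma_S$ multiplies $\prod_i \ip{r_i}{x}$ by a unit $\epsilon(g)$, and
\begin{equation}
\label{eq-char}
\psi_S(gx) = \det(g)\, \epsilon(g)^{-1}\, \psi_S(x).
\end{equation}
\end{topic}

\begin{topic}{\bf Coordinates at a cusp:}
\label{t-cusp}
Let $\rho \in S^{\bot}$ be a primitive vector of norm $0$. Then $L$ splits off a hyperbolic cell containing $\rho$ (see \cite{Ba2}).
So we can write $L = \Lambda \oplus \cO^2$, where $\Lambda \simeq \rho^{\bot}/\rho$ is positive definite, $d(\Lambda) = 1$,
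$\rho = (0;0,1)$ and
\begin{equation*}
\ip{(z;a,b)}{(z';a',b')} = \ip{z}{z'} + p(\bar{a}b' - \bar{b}a').
\end{equation*}
The points of $\BB^{13}$ are represented by the vectors $x = (z;1,\tau)$ for which the {\it height}
\begin{equation*}
y = \op{Im}\tau - \ip{z}{z}/2\sqrt{3} = -\ip{x}{x}/2\sqrt{3}
\end{equation*}
is positive. We regard forms as functions of $(z,\tau)$. If $s \bot \rho$, then $\ip{s}{x}$ depends only on $z$.
So $\BB_S$ is defined by $z \in Z$, where $Z$ is an affine subspace of $\Lambda \otimes \CC$ of dimension $n-1$.
\par
The map $\tau \mapsto \tau + 1$ comes from a unipotent element of $\Gamma_S$. Put $t = e^{2\pi i\tau}$.
The toroidal compactification $\bar{X}_S$ is obtained by allowing $t = 0$ at each cusp (see \cite{AMRT}).
Near a boundary point, it is the quotient by a finite group of an open set with coordinates $(z,t) \in Z \times \CC$.
In these coordinates, $\Omega$ is a constant multiple of $dz_1 \wedge \dotsb \wedge dz_{n-1} \wedge dt/t$.
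\par
For $v \in \Lambda$, the map $(z,\tau) \mapsto (z + v,\; \tau - p^{-1}\ip{v}{z} + \zeta Q(v))$ comes from a unipotent element of $\Gamma$.
It lies in $\Gamma_S$ when $v$ is parallel to $Z$. A form on $\BB_S$ that is invariant under these elements has an expansion
$\sum_j \phi_j(z) t^j$. Since $y$ is invariant, $\abs{\phi_j(z)}^2 e^{-2\pi j \ip{z}{z}/\sqrt{3}}$ is periodic.
So $\phi_j$ is a theta function, that is, a section of a line bundle on a compact torus. This bundle has Chern form $j\alpha$, where
\begin{equation*}
\alpha = \tfrac{i}{\sqrt{3}}\, \partial\bar{\partial} \ip{z}{z}.
\end{equation*}
In particular, $\phi_j = 0$ for $j < 0$, and $\phi_0$ is constant.
\end{topic}

\begin{lemma}
\label{l-order}
If $\Lambda$ has a root, then $t$ divides $\psi_S$. If $\Lambda$ contains $D_4$, then $t^2$ divides $\psi_S$.
\end{lemma}
\begin{proof}
The factors $\ip{r_i}{x}$ do not involve $\tau$, so it is enough to treat $\Psi$. Let $\phi_j$ be its first non-zero coefficient.
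If $r'$ is a root of $\Lambda$, then each $(r';0,b)$ is a root of $L$. So $\phi_j$ vanishes wherever $\ip{r'}{z} \in p\cO$.
Fix a root $r$ of $\Lambda$. The integral of $\alpha$ over the elliptic curve $\CC r/\cO r$ is $3$.
So $\phi_j$ has $3j$ zeros on a general translate of this curve.
The root line $\cO r'$ accounts for $\abs{\ip{r'}{r}/p}^2$ of them. This number is $3$ if $r' = r$.
It is $1$ for each of the other three root lines of a $D_4$ containing $r$.
\end{proof}

\section{Extension of pluricanonical forms}
\label{s-extend}

\begin{topic}{\bf The spare weight:}
\label{t-w}
Suppose $\op{rank}(S) \leq 2$ and $S \not\simeq D_4$. By lemma \ref{l-roots}, the $k$ root lines of $S$ are mutually orthogonal.
Put $w = (n + 1) - 2(4 + k)$. There are six cases.
\begin{equation*}
\begin{array}{c|cccccc}
n & 13 & 12 & 11 & 12 & 11 & 11 \\
k & 0 & 0 & 0 & 1 & 1 & 2 \\ \hline
w & 6 & 5 & 4 & 3 & 2 & 0
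\end{array}
\end{equation*}
\end{topic}

\begin{theorem}
\label{th-extend}
Let $S$ be as in \ref{t-w}. Let $m$ be a positive multiple of $6$, and let $F$ be a $\Gamma_S$-invariant form of weight $wm$.
If $k = 0$, assume that $t^m$ divides $F$ at every cusp. Then
\begin{equation*}
\eta = F\, \psi_S^{2m}\, \Omega^m
\end{equation*}
defines a holomorphic $m$-canonical form on any resolution of $\bar{X}_S$.
\end{theorem}
\begin{proof}
Write $\psi = \psi_S$. By \eqref{eq-char}, $\eta$ is $\Gamma_S$-invariant. It is holomorphic on $\BB_S$.
It is also holomorphic in the coordinates $(z,t)$ at each cusp. For $k = 0$ this is our assumption.
For $k > 0$ it follows from lemma \ref{l-order}, since $S$ embeds in $\Lambda$.
Let $E$ be a prime divisor on the resolution. We have to show that $\op{ord}_E(\eta) \geq 0$.
\par\smallskip
{\it Step 1: Reduction to an inequality.}
Near a point of the image of $E$, write $\bar{X}_S = U/G$. Here $U$ is a small neighborhood of a point $u$ in one of the
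charts above, and $G$ is a finite group that acts faithfully and fixes $u$.
We call $u$ {\it interior} or {\it cuspidal} according as it lies in $\BB_S$ or on $t = 0$.
We take $u$ interior unless $E$ maps into the boundary.
Pull the resolution back to $U$ and normalize. Let $E'$ be a prime divisor above $E$ whose image in $U$ contains $u$.
The elements of $G$ that fix $E'$ pointwise form a cyclic group, whose order $e$ is the ramification index. One has
\begin{equation}
\label{eq-hurwitz}
\op{ord}_{E'}(\eta) + m = e\, (\op{ord}_E(\eta) + m).
\end{equation}
If $e = 1$ we are done. So let $e > 1$. Let $h \in \Gamma_S$ represent the generator that multiplies a local equation of $E'$ by $e^{2\pi i/e}$.
Put $\nu = \op{ord}_{E'}/e$. For any non-zero function $f$, the restriction of $h^*f/f$ to $E'$ is the constant $e^{2\pi i \nu(f)}$. So
\begin{equation}
\label{eq-cong}
e^{2\pi i \nu(f)} = (h^*f/f)(u), \text{\; whenever $h^*f/f$ is holomorphic at $u$.}
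\end{equation}
\par
If $u$ is interior and is represented by the vector $x$, let $V = x^{\bot} \cap (S^{\bot} \otimes \CC)$ and use the affine chart $x + V$.
If $u = (z_0, 0)$ is cuspidal, write $Z = z_0 + V$. In both cases $h$ induces a linear map of $V$.
Choose linear coordinates on $V$ with $h^* z_j = e^{2\pi i a_j} z_j$ and $0 \leq a_j < 1$.
Then $\nu(z_j) \geq a_j$, by \eqref{eq-cong}. Put
\begin{equation*}
a = \sum_j a_j \text{\;\; and \;\;} b = \nu(\psi).
\end{equation*}
Up to a constant, $\Omega/\prod_j z_j$ is the wedge product of the $dz_j/z_j$, together with $dt/t$ in the cuspidal case.
So it has at most a simple pole along $E'$. Now \eqref{eq-hurwitz} gives $\op{ord}_E(\eta) + m \geq m(a + 2b)$.
So it suffices to derive a contradiction from the assumption
\begin{equation}
\label{eq-bad}
a + 2b < 1.
\end{equation}
\par
{\it Step 2: Normalizing $h$.}
If $u$ is interior, then lemma \ref{l-age}(a) and \eqref{eq-bad} show that $h$ multiplies $x$ by a unit.
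If $u$ is cuspidal, then $h$ multiplies $\rho$ by a unit. So we can scale $h$ to fix $x$, respectively $\rho$.
\par
Next, $h$ permutes the root lines of $S$. Going once around a cycle of this permutation multiplies a root by a unit.
The triflections in the roots of $S$ act trivially on $S^{\bot}$. After multiplying $h$ by some of them, we may assume that
each of these units is $1$ or $\zeta$. Let $c \leq 2$ be the number of cycles with unit $\zeta$. Then $\epsilon(h) = \zeta^c$.
So \eqref{eq-char} and \eqref{eq-cong} give
\begin{equation}
\label{eq-b}
e^{2\pi i b} = \det(h)\, \zeta^{-c}.
\end{equation}
Since $\det(h)^3 = 1$, it follows that $6b$ is an integer and $6b \equiv c \bmod 2$. By \eqref{eq-bad}, $b$ is $0$, $1/6$ or $1/3$.
\par
Let $N = L$ in the interior case and $N = \Lambda$ in the cuspidal case. Then $h$ acts on $N$ with finite order.
Let $M$ be its moved lattice, which is positive definite, and let $\delta = \delta(h \vert_N)$.
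The eigenvalues of $h$ on $M$ consist of $j$ eigenvalues on $V$, to which lemma \ref{l-age}(b) applies, and of $i \leq 2$ eigenvalues on $S$.
Each of the latter contributes a factor of at most $4$ to $\delta$.
A cycle with unit $\zeta$ has eigenvalue $\zeta$ or eigenvalues $\pm\sqrt{\zeta}$, so it contributes the factor $1$.
\par\smallskip
{\it Step 3: Two lower bounds.}
Suppose $u$ is interior. Then $a > 0$, since $h$ acts non-trivially on $U$.
Let $\cO r$ be a root line of $M$ that is not in $S$. Its mirror passes through $u$ and gives a linear factor of $\psi$.
Since $r$ is orthogonal to the fixed vectors of $h$, this factor involves only those $z_j$ with $a_j > 0$. So
\begin{equation}
\label{eq-interior}
b \geq \#\lbrace \text{root lines of $M$ not in $S$} \rbrace \cdot \min \lbrace a_j \colon a_j > 0 \rbrace.
\end{equation}
\par
Suppose $u$ is cuspidal. Then $h$ preserves the plane spanned by $\rho$ and $(z_0;1,0)$, and acts there by
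$\tau \mapsto \tau + \theta$ for some real $\theta$. On the orthogonal complement of this plane, it acts as it does on $\Lambda \otimes \CC$.
Let $P \in \cO[T]$ be the minimal polynomial of $h$ on $M$. Then $P(h)(h-1)$ preserves $L$ and sends $(0;1,0)$ to $P(1)\theta\rho$.
So $P(1)\theta \in \cO$, and $\theta$ is rational. Let $\ell$ be its denominator.
We have $\nu(t) > 0$, and $\nu(t) \equiv \theta \bmod \ZZ$ by \eqref{eq-cong}. Therefore
\begin{equation}
\label{eq-cuspidal}
\nu(t) \geq 1/\ell, \text{\;\; where \;} \ell \mid P(1) \text{\; and so \;} \ell^2 \leq \delta.
\end{equation}
If $M$ were zero, then $\ell$ would be $1$ and $h$ would act trivially on $U$. So $M \neq 0$ in both cases.
\par\smallskip
{\it Step 4: The case $b = 0$.}
We claim that $M$ has no roots. In the cuspidal case this follows from lemma \ref{l-order}.
In the interior case, \eqref{eq-interior} shows that all roots of $M$ lie in $S$. Also $c$ is even.
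If $c = 2$, then $h$ acts on $S$ as the scalar $\zeta$, and \eqref{eq-b} says that $a$ is an integer. But $0 < a < 1$. So $c = 0$.
Then each root of $S$ has non-zero inner product with a fixed vector, namely the sum of its $h$-orbit. So it is not in $M$. This proves the claim.
\par
The rank of $M$ is $i + j \leq 7$. By lemma \ref{l-age}(b), for ranks $1, \dotsb, 7$ the number $\delta$ is at most
\begin{equation*}
4,\; 16,\; 64,\; 192,\; 144,\; 48,\; 16
\end{equation*}
respectively. Each of these is less than the corresponding $D_r$. This contradicts lemmas \ref{l-packing}(a) and \ref{l-moved}.
\par\smallskip
{\it Step 5: The case $b > 0$, $a > 0$.}
If $b = 1/3$, then $a = 1/6$. So $M$ has rank $i + 1$ and $\delta \leq 4^i$.
If $b = 1/6$, then $a \leq 1/2$. So $1 \leq j \leq 3$, and the eigenvalues on $V$ contribute a factor of at most $4$ to $\delta$.
Moreover $c = 1$, so $i \geq 1$ and the eigenvalues on $S$ contribute at most $4^{i-1}$. In both cases,
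\begin{equation*}
\delta \leq 4^i \leq 16 \text{\;\; and \;\;} i + 1 \leq \op{rank}(M) \leq 5.
\end{equation*}
Hence $9\delta < D_{\op{rank}(M)}$. By lemmas \ref{l-packing}(b) and \ref{l-moved}, $M$ contains a copy of $D_4$.
\par
At most one of its four root lines lies in $S$. Since $a \leq 1/2$, each non-zero $a_j$ is at least $1/6$.
So in the interior case \eqref{eq-interior} gives $b \geq 1/2$.
In the cuspidal case, lemma \ref{l-order} and \eqref{eq-cuspidal} give $b \geq 2\nu(t) \geq 1/2$. Both contradict \eqref{eq-bad}.
\par\smallskip
{\it Step 6: The case $b > 0$, $a = 0$.}
Here $u$ is cuspidal and $M$ has rank $i \leq 2$. Since $b > 0$, the constant term of $\psi$ vanishes.
So $1/3 \geq b \geq \nu(t) \geq 1/\ell$. Thus $P(1)$ is divisible by an integer $\ell \geq 3$.
Now $P$ has degree at most $2$, and its roots are distinct roots of unity other than $1$. So $\abs{P(1)} < 4$ and $\ell = 3$.
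If $P$ is linear or irreducible, then it is $T - \xi$ or $T^2 - \xi$ for a unit $\xi$, and $\abs{P(1)} \leq 2$.
So $P$ has two distinct units as roots, and $3 \mid P(1)$ forces these to be $\omega$ and $\bar{\omega}$.
Then $\det(h) = 1$ and $c = 0$. So \eqref{eq-b} says that $b$ is an integer. This last contradiction completes the proof.
\end{proof}

\section{Sub-ball quotients of general type}
\label{s-count}

\begin{definition}
Let $S$ be as in \ref{def-forms}, so that $n \geq 10$. Let $d = d(S)$. For $x \in \BB_S$ and $v \in S^{\bot}$, put
\begin{equation*}
\beta_x(v) = -\abs{\ip{x}{v}}^2/3\ip{x}{x}.
\end{equation*}
If $v$ is a root, this is $\sinh^2$ of the distance from $x$ to its mirror. In the notation of \ref{t-cusp}, one has
$\beta_x(\rho) = 1/(2\sqrt{3}\, y)$. For an integer $\mu \geq 0$, the singular series of $S^{\bot}$ is
\begin{equation*}
\mathfrak{S}(\mu) = \sum_{c \geq 1} c^{-2n-2} \sum_{a \in (\ZZ/c\ZZ)^*} \; \sum_{v \in S^{\bot}/cS^{\bot}} e^{2\pi i a (Q(v) - \mu)/c}.
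\end{equation*}
Put $s(\mu) = \mathfrak{S}(\mu)/\sqrt{d}$.
The radical of the real form on $S^{\bot}/cS^{\bot}$ has at most $d$ elements. So the innermost Gauss sum has absolute value at most
$c^{n+1}\sqrt{d}$. It follows that
\begin{equation}
\label{eq-series}
\abs{s(\mu) - d^{-1/2}} \leq \sum_{c \geq 2} c^{-n} < 0.001.
\end{equation}
\end{definition}

We shall use Siegel's mean value formula in the following form.

\begin{theorem}[\cite{We}, \cite{On}]
\label{th-siegel}
Let $\mu \geq 0$ be an integer and let $T > 0$. The number of non-zero $v \in S^{\bot}$ with $Q(v) = \mu$ and $\beta_x(v) \leq T$,
averaged over $x \in X_S$, is
\begin{equation*}
s(\mu)\, \frac{(2\pi)^{n+1}}{n!} \bigl( (T + \mu)^n - \mu^n \bigr).
\end{equation*}
\end{theorem}

\begin{remark}
The cited formula says that the average is the product of the local densities of the quadric $Q = \mu$.
It applies because the special unitary group is transitive on the non-zero vectors of the quadric, has strong approximation,
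and has Tamagawa number one, as do the stabilizers. The finite places contribute $\mathfrak{S}(\mu)$.
At the real place, write $Q = Q_+ - \beta_x$, where $Q_+$ is the form on $x^{\bot} \simeq \CC^n$.
Use the Euclidean measure, for which $S^{\bot}$ has covolume $\sqrt{d}$ and the ball $Q_+ \leq R$ has volume $(2\pi R)^n/n!$.
Then the real density is $d^{-1/2} (2\pi)^{n+1} \int_0^T (\beta + \mu)^{n-1} d\beta/(n-1)!$.
\end{remark}

\begin{definition}
Let $Y_S$ be the Baily--Borel compactification of the quotient of $\BB_S$ by a neat subgroup of finite index in $\Gamma_S$.
The {\it degree} of a divisor $D$ on $Y_S$ is $(D \cdot \lambda^{n-1})/\lambda^n$. So the divisor of a form of weight $k$ has degree $k$.
Let $H_S$ be the divisor given by the mirrors of the roots of $S^{\bot}$.
\end{definition}

\begin{lemma}
\label{l-degree}
The divisor $H_S$ has degree $s(1) (2\pi)^{n+1}/(6\, n!)$.
\end{lemma}
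\begin{proof}
By \cite{Mu}, the degree is the integral of $\varpi^{n-1}$ over $H_S$ divided by the volume of $Y_S$.
As $T \to 0$, a disc normal to a mirror and defined by $\beta_x \leq T$ has $\varpi$-area asymptotic to $T$.
So, by unfolding, the average number of mirrors with $\beta_x \leq T$ is asymptotic to $nT \deg(H_S)$.
Each mirror comes from six roots. Now compare with theorem \ref{th-siegel}.
\end{proof}

\begin{remark}
This gives a check on the constants. For $S = 0$, the lemma gives $\deg(H_S) = 4.00$ to two decimals, and $4$ is the weight of $\Psi$.
\end{remark}

\begin{lemma}
\label{l-cusps}
Let $w$ be a positive integer, and let $m$ grow through sufficiently divisible values. Consider the space of $\Gamma_S$-invariant forms of weight $wm$.
The codimension of the subspace of forms divisible by $t^m$ at every cusp, divided by the dimension of the whole space,
is at most $s(0) A(n,w) + o(1)$, where
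\begin{equation*}
A(n,w) = \frac{\pi}{3\, n!} \Bigl( \frac{4\pi^2}{\sqrt{3}\, w} \Bigr)^n.
\end{equation*}
\end{lemma}
\begin{proof}
Fix a cusp and use the notation of \ref{t-cusp}. The stabilizer of the cusp acts on $Z$ as a crystallographic group.
Let $I$ be the integral of $\alpha^{n-1}$ over the quotient.
The elements that act trivially on $Z$ translate $\tau$ by the multiples of $1/e$, for some integer $e \geq 1$.
So $\phi_j = 0$ unless $e \mid j$. In that case, by Riemann--Roch on the torus, $\phi_j$ lies in a space of invariant theta functions
of dimension $(1 + o(1))\, I j^{n-1}/(n-1)!$. So divisibility by $t^m$ imposes at most
\begin{equation}
\label{eq-conditions}
(1 + o(1))\, (I/e)\, m^n/n!
\end{equation}
linear conditions.
\par
On the other hand, $\varpi = \frac{i}{2\pi} y^{-2}\, \partial y \wedge \bar{\partial} y + \alpha/4\pi y$. Hence
\begin{equation*}
\varpi^n = n (4\pi)^{-n} y^{-n-1}\; d(\op{Re}\tau) \wedge dy \wedge \alpha^{n-1}.
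\end{equation*}
So the horoball $y \geq w/4\pi$, taken modulo the stabilizer of the cusp, has volume $(I/e) w^{-n}$.
Let $W$ be the sum of these volumes over the cusps of $X_S$. By \eqref{eq-dim} and \eqref{eq-conditions}, the ratio in the lemma is at most
$W/\op{vol}(X_S) + o(1)$.
\par
By unfolding, $W/\op{vol}(X_S)$ is the average number of these horoballs that contain a point $x$ of $\BB_S$.
The horoball at $\rho$ is defined by $\beta_x(\rho) \leq 2\pi/(\sqrt{3}\, w)$, and it comes from six primitive vectors.
So the bound follows from theorem \ref{th-siegel} with $\mu = 0$.
\end{proof}

\begin{theorem}
\label{th-general}
Let $S$ be a primitive positive definite sublattice of $L$ of rank at most $2$, other than $D_4$ and $2A_2$.
Then $X_S$ is of general type. In particular, $X$ is of general type.
\end{theorem}
\begin{proof}
We are in one of the first five cases of \ref{t-w}, so $w > 0$. It suffices to show that the space of forms $F$ allowed in
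theorem \ref{th-extend} has dimension at least a positive constant times $m^n$. If $k = 1$, this is \eqref{eq-dim}.
If $k = 0$, then by lemma \ref{l-cusps} it suffices to show that $s(0) A(n,w) < 1$. One computes
\begin{equation*}
A(13,6) < 0.006, \qquad A(12,5) < 0.18, \qquad A(11,4) < 5.4.
\end{equation*}
By \eqref{eq-series}, $s(0) < 1.001$. This settles the first two cases. In the third case $S$ has rank $2$ and no roots.
So $d \geq 64$, by lemma \ref{l-packing}(a). Then $s(0) < 0.126$ and $s(0) A(11,4) < 0.69$.
\end{proof}

\section{The loci where two mirrors meet}
\label{s-exceptions}

\begin{topic}
\label{t-ram}
The triflections in the roots of $S^{\bot}$ belong to $\Gamma_S$. So the ramification divisor $R$ of $Y_S \to X_S^*$ satisfies $R \geq 2H_S$.
The canonical class of $X_S^*$ pulls back to $(n+1)\lambda - R$ outside a subset of codimension two.
Below, intersection numbers are computed on general complete intersections of very ample multiples of $\lambda$. These avoid the cusps.
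\end{topic}

\begin{theorem}
\label{th-uniruled}
If $S \simeq D_4$, then $X_S$ is uniruled.
\end{theorem}
\begin{proof}
Here $n = 11$ and $d = 4$. Lemma \ref{l-degree} and \eqref{eq-series} give $\deg(H_S) > 15.8 \times 0.499 > 7.8$.
So $12\lambda - R$ has negative degree. Hence a general complete intersection curve in $X_S^*$ lies in the smooth locus and has
negative intersection with the canonical class. Such curves pass through a general point.
By the theorem of Miyaoka and Mori \cite{MM}, a projective variety with such a family of curves is uniruled.
\end{proof}

\begin{theorem}
\label{th-zero}
If $S \simeq 2A_2$, then $X_S$ has Kodaira dimension $0$.
\end{theorem}
\begin{proof}
Here $n = 11$ and $w = 0$. Let $m$ be a positive multiple of $6$. By theorem \ref{th-extend}, $\psi_S^{2m}\Omega^m$ is a non-zero
$m$-canonical form on a resolution. We show that every other one is a multiple of it.
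\par
Write the divisor of $\psi_S$ on $Y_S$ as $H_S + D$. Here $D$ is cut out, with multiplicities, by the mirrors of the roots that are
neither in $S$ nor orthogonal to $S$. We claim that
\begin{equation}
\label{eq-negative}
D \cdot C \cdot \lambda^9 < 0 \text{\; for every component $C$ of $D$.}
\end{equation}
By lemma \ref{l-roots}, $C$ is the image of a ball $\BB_{S'}$, where $S' \supset S$ is $D_4 + A_2$ or $E_6$.
We pull $D$ back to the normalization of $C$, and consider two kinds of mirrors.
\par
First take the mirrors that contribute to $D$ and contain $\BB_{S'}$. There are at least three, because a root line of $S$
lies in a copy of $D_4$ inside $S'$. Each contributes the normal bundle of $\BB_{S'}$ in $\BB_S$.
This has class $-\lambda$, since a linear equation is a form of weight $-1$.
\par
The remaining mirrors that contribute to $D$ have roots that are neither in $S'$ nor orthogonal to $S'$.
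So they cut out a part of the divisor $\op{div}(\psi_{S'}) - H_{S'}$. The weight of $\psi_{S'}$ is $9$ or $16$, and $d(S')$ is $12$ or $3$.
Since $(2\pi)^{11}/(6 \cdot 10!) > 27.67$, lemma \ref{l-degree} and \eqref{eq-series} give $\deg(H_{S'}) > 7.9$, respectively $\deg(H_{S'}) > 15.9$.
So these mirrors contribute degree less than $1.1$. The total degree is less than $-3 + 1.1$, which proves \eqref{eq-negative}.
\par
Now let $F\Omega^m$ be an $m$-canonical form on a resolution. By \ref{t-ram}, $F$ vanishes to order at least $2m$ along $H_S$.
So the polar divisor $D'$ of the rational function $F/\psi_S^{2m}$ on $Y_S$ is supported on $D$.
Suppose $D' \neq 0$. Let $\kappa > 0$ be the smallest number such that $\kappa D - D'$ is effective.
Let $C$ be a component of $D'$ that does not occur in $\kappa D - D'$.
The divisor $D'$ is linearly equivalent to the divisor of zeros of our function, which does not contain $C$ either. Hence
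\begin{equation*}
\kappa\, D \cdot C \cdot \lambda^9 \geq D' \cdot C \cdot \lambda^9 \geq 0.
\end{equation*}
This contradicts \eqref{eq-negative}. So $D' = 0$, and $F/\psi_S^{2m}$ is constant.
\end{proof}

\end{document}
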